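\documentclass[3p]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\newdefinition{dfn}{Definition}
\newproof{prf}{Proof}

\newcommand\ms{\mathsf}
\newcommand\A{\Rightarrow}
\newcommand\cqfd{\hfill$\blacksquare$}
\newcommand\fr{\mathrm{fr}}
\newcommand\wid{\mathrm{wd}}
\newcommand\Av{\mathrm{Av}}
\newcommand\Has{\mathrm{Has}}
\newcommand\Cont{\mathrm{Cont}}
\newcommand\Tok{\mathrm{Tok}}
\newcommand\Inv{\mathrm{Inv}}
\newcommand\I[1]{[\![#1]\!]}
\newcommand\cS{\mathcal{S}}
\newcommand\so{\ms{o}}

\begin{document}

\title{A refutation of the pumping conjecture for higher-order languages\\
based on computability predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asada and Kobayashi proposed a pumping lemma for higher-order languages: every infinite tree language of order $n$ should contain a sequence of trees, strictly increasing for homeomorphic embedding, whose $i$-th element has size at most $n$-fold exponential in $O(i)$. They proved it for $n\le2$, and for all $n$ under a conjectural extension of Kruskal's theorem. We show that the lemma itself is false for every $n\ge7$, and that its version for words and subsequences is false from order $8$ on. In our languages, every increasing sequence grows at least $(n+1)$-fold exponentially in $\sqrt i/4$. The proof is presented in the style of the computability closure method, with the avoidance of a subsequence in place of termination.
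\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

This paper is about the problem of extending the pumping lemma to the languages generated by higher-order grammars.

\medskip

A higher-order grammar is a non-deterministic rewrite system on simply typed terms, whose non-terminals may take functions as arguments \cite{Dam82}. The word languages of order $0$, $1$ and $2$ are the regular, context-free and indexed languages respectively. A pumping lemma for such a class says that an infinite language contains a sequence of elements, each one obtained by enlarging the previous one, that does not grow too fast.

The known results are of three kinds:

\begin{description}
\item[Low orders.] The lemma for context-free languages \cite{BPS61} was extended to indexed languages by Hayashi \cite{Hay73}.

\item[Graphs and infinite trees.] At all orders, there are pumping lemmas for the graphs of higher-order and collapsible pushdown automata \cite{Par12,KP12}, and for the infinite trees generated by deterministic grammars \cite{Kob13}. They do not give a pumping lemma for the languages of non-deterministic grammars.

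\item[Languages of arbitrary order.] Building on a type system of Parys \cite{Par16}, Asada and Kobayashi \cite{AK17} showed that an infinite tree language of order $n$ contains infinitely many normal forms of terms $C[D^N[t]]$, for some fixed $C$, $D$ and $t$. They deduced a pumping lemma from the conjecture that Kruskal's theorem \cite{Kru60} extends to simply typed $\lambda$-terms, or from a weaker periodicity conjecture. They proved these conjectures up to order $2$. Later, they obtained at order $3$ a variant in which trees are compared by counting their symbols \cite{AK18}.
\end{description}

As suggested in \cite{AK17}, we call the unconditional statement of this last lemma the {\em pumping conjecture}. It is recalled in Section \ref{sec-conj}. It asks for less than the hypotheses from which it was derived. These compare $D^N[t]$ and $D^M[t]$ in all contexts, so that a counterexample to them may choose its context after $N$ and $M$. A counterexample to the pumping conjecture must be a single grammar, in which all the resources grow together with $N$.

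In this paper, we give such a counterexample, both for trees and for words (Theorem \ref{thm-main}). It follows of course that the hypotheses of \cite{AK17} fail, but also that no other argument can establish their conclusion. Our grammars are unsafe. Other recent work shows that unsafe grammars can generate languages that are not context-sensitive \cite{NCS26}; we make no use of it.

\medskip

Our presentation follows that of termination proofs. In the method of Tait and Girard \cite{Tai67,GLT89}, one interprets base types by sets of terms having the desired property, and arrow types by the terms that preserve these sets. The computability closure, introduced by Blanqui, Jouannaud and Okada \cite{BJO02} and developed by Blanqui \cite{Bla16}, then deals with each defined symbol by checking that its right-hand side is built from its arguments by operations that preserve computability. We follow this scheme, but our base predicates say that the word computed by a term avoids a given power of a given word.

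The terms to which we apply it implement a counter whose faults can only be paid for by losing a token. That a computation without loss is a faithful one is the principle behind Schnoebelen's lower bounds for lossy counter machines \cite{Sch10}. The difficulty here is that the larger term has spare resources. We prevent it from using them by dividing $N$ into many parts and letting the {\em smallest} part determine the capacity of the counter.

\medskip

Section \ref{sec-def} fixes notations and states the result. Section \ref{sec-comp} introduces our computability predicates and their closure operations. In Section \ref{sec-seq}, we define a sequence of terms and prove, one construction at a time, that nearby elements of this sequence do not embed. Section \ref{sec-gram} turns the sequence into a grammar.

\section{Definitions and notations}
\label{sec-def}

Logarithms are in base $2$. Let $\exp_0(x)=x$ and $\exp_{n+1}(x)=2^{\exp_n(x)}$.

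\subsection{Words}

We write $v\preceq w$ if the word $v$ is a (scattered) subsequence of the word $w$, and $v\prec w$ if moreover $v\ne w$.

\begin{lem}
\label{lem-word}
Let $u$ be a non-empty word and $\ell,\ell'\ge1$.
\begin{enumerate}
\item If $u^\ell\not\preceq v$ and $u^{\ell'}\not\preceq v'$, then $u^{\ell+\ell'}\not\preceq vv'$.
\item If $u^\ell\preceq v_1\ldots v_k$ and $k\le\ell$, then $u\preceq v_i$ for some $i$.
\end{enumerate}
\end{lem}

\begin{prf}
If $u^{\ell+\ell'}=xx'$ with $x\preceq v$ and $x'\preceq v'$, then $u^\ell$ is a prefix of $x$ or $u^{\ell'}$ is a suffix of $x'$. This proves the first item. The second follows by iterating the first.\cqfd
\end{prf}

\subsection{Terms and trees}
\label{sec-terms}

Simple types are built from one base type $\so$. The {\em order} of $\so$ is $0$, and the order of $T\A U$ is the maximum of $\mathrm{order}(T)+1$ and $\mathrm{order}(U)$. We consider simply typed $\lambda$-terms over a ranked alphabet, a symbol of arity $k$ being a constant of type $\so\A\cdots\A\so\A\so$ with $k$ arguments. We write $f^k\,x$ for $f(f(\ldots x))$ with $k$ occurrences of $f$, and $f^k\,x\,y$ for $(f^k\,x)\,y$.

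The $\beta$-normal form of a closed term of type $\so$ is a {\em tree}. The size $|\pi|$ of a tree is its number of nodes. {\em Homeomorphic embedding} is the smallest relation $\preceq$ on trees such that:
\begin{itemize}
\item $a\,\pi_1\ldots\pi_k\preceq a\,\pi'_1\ldots\pi'_k$ if $\pi_i\preceq\pi'_i$ for all $i$;
\item $\pi\preceq a\,\pi_1\ldots\pi_k$ if $\pi\preceq\pi_i$ for some $i$.
\end{itemize}
Its strict part is written $\prec$.

Our ranked alphabet has a binary symbol, written $s\cdot t$ and binding less tightly than application, a nullary symbol $\ms e$, and six nullary {\em letters} $\ms a,\ms b,\ms c,\ms d,\ms s,\sharp$. The {\em frontier} $\fr(t)$ of a closed term $t:\so$ is the word of the letters of its normal form, read from left to right. Thus $\fr(\ms e)$ is empty and $\fr(s\cdot t)=\fr(s)\fr(t)$. By induction on the definition of embedding, $\pi\preceq\pi'$ implies $\fr(\pi)\preceq\fr(\pi')$.

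If $f:\so\A\so$ is closed and $x$ is a variable, the normal form of $f\,x$ is a tree some of whose leaves may be $x$. Hence $\fr(f\,t)$ depends only on $w=\fr(t)$. We denote it by $f\langle w\rangle$.

\subsection{Grammars}
\label{sec-grammars}

A {\em grammar} has finitely many typed non-terminals, a start symbol of type $\so$, and finitely many rules $G\,x_1\ldots x_k\to t$ between terms of type $\so$. Its {\em order} is the largest order of the type of a non-terminal. Its language is the set of trees obtained from the start symbol by outermost rewriting. A {\em word grammar} is a grammar whose terminals are unary, except for one nullary end marker. Its trees are read as words.

In \cite{AK17}, right-hand sides contain no abstraction. We allow abstractions and $\beta$-reduction, since an abstraction can be replaced by a new non-terminal applied to its free variables. If all the variables have order less than $n$ and all the subterms have order at most $n$, then the new non-terminals have order at most $n$.

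\subsection{The pumping conjecture}
\label{sec-conj}

\begin{conj}[Asada and Kobayashi \cite{AK17}]
\label{conj}
Let $L$ be an infinite language generated by a tree grammar of order $n$, or by a word grammar of order $n+1$. Then there are constants $c,d$ and elements $\pi_0\prec\pi_1\prec\cdots$ of $L$ such that $|\pi_i|\le\exp_n(ci+d)$ for all $i$.
\end{conj}

An increasing sequence always exists, by the theorems of Higman and Kruskal. The content of the conjecture is the bound on its growth. We will prove:

\begin{thm}
\label{thm-main}
For every $n\ge7$, there are an infinite tree language of order $n$ and an infinite word language of order $n+1$ in which every sequence $\pi_0\prec\pi_1\prec\cdots$ satisfies
\[|\pi_i|\ge\exp_{n+1}(\sqrt i/4)\qquad\text{for all }i\ge256.\]
Hence Conjecture \ref{conj} is false, and remains false if $ci+d$ is replaced by an arbitrary polynomial.
\end{thm}

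\section{Computability}
\label{sec-comp}

\subsection{Definition of computability}

In this section, $u$ is an arbitrary non-empty word.

\begin{dfn}[Computability predicates]
A {\em predicate} of type $T$ is a set of closed terms of type $T$ that is stable by $\beta$-conversion between closed terms. Given predicates $P$ and $Q$ of types $T$ and $U$, let $P\propto Q$ be the predicate made of the closed terms $f:T\A U$ such that $f\,t\in Q$ for all $t\in P$. For every integer $\ell\ge1$, we have two predicates of type $\so$:
\[\Av_\ell=\{t\mid u^\ell\not\preceq\fr(t)\},\qquad
\Has_\ell=\{t\mid u^\ell\preceq\fr(t)\}.\]
\end{dfn}

To prove that $\fr(s)\not\preceq\fr(t)$, it suffices to find $u$ and $\ell$ such that $s\in\Has_\ell$ and $t\in\Av_\ell$.

\subsection{Lists, stores and continuations}

We use the following types, of order $2$, $3$ and $4$ respectively:
\[\ms L=(\so\A\so)\A\so,\qquad\ms K=\ms L\A\ms L\A\so,\qquad\ms C=\ms K\A\ms K.\]
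They are the types of lists, of continuations expecting two lists, and of commands.

We write $[w_1,\ldots,w_k]$ for a finite sequence of words, and $w::\alpha$ for the sequence $\alpha$ with $w$ added in front. The length of $\alpha$ is $|\alpha|$, and the set of its entries is $\{\alpha\}$.

\begin{dfn}[Stores]
A {\em store} is a pair $\sigma=(\alpha,\beta)$ of finite sequences of words. Its {\em length} is $|\sigma|=|\alpha|+|\beta|$, and its {\em width} is $\wid(\sigma)=\mathrm{card}\{\alpha\}+\mathrm{card}\{\beta\}$. We write $(\alpha',\beta')\sqsubseteq(\alpha,\beta)$ if $\{\alpha'\}\subseteq\{\alpha\}$ and $\{\beta'\}\subseteq\{\beta\}$.
\end{dfn}

Note that $\wid(\sigma)\le|\sigma|$, and that $\sigma'\sqsubseteq\sigma$ implies $\wid(\sigma')\le\wid(\sigma)$.

\begin{dfn}[Computable lists and continuations]
For $\alpha=[w_1,\ldots,w_k]$, let $\I\alpha$ be the set of closed terms $A:\ms L$ such that $\fr(A\,f)=f\langle w_1\rangle\ldots f\langle w_k\rangle$ for all closed $f:\so\A\so$.

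Given a set $\cS$ of stores and a predicate $P$ of type $\so$, let $\Cont(\cS,P)$ be the set of closed terms of type $\ms K$ that belong to $\I\alpha\propto(\I\beta\propto P)$ for every $(\alpha,\beta)\in\cS$. We write $\Cont(\sigma,P)$ when $\cS=\{\sigma\}$.
\end{dfn}

\subsection{Computability closure}

An equation $\ms f\,x_1\ldots x_k=t$ defines $\ms f$ as an abbreviation for $\lambda x_1\ldots x_k.\,t$. Lists are built by
\[\ms{nil}\,f=\ms e,\qquad\ms{cons}\,w\,A\,f=f\,w\cdot A\,f.\]
To establish the computability of a defined symbol, we will derive its right-hand side from computable arguments by the operations of Figure \ref{fig-cc}.

\begin{figure}[ht]
\caption{Computability closure operations (all terms are closed)\label{fig-cc}}
\begin{center}
\fbox{\begin{tabular}{rl}
(list)&$\ms{nil}\in\I{[\,]}$, and $\ms{cons}\,t\,A\in\I{\fr(t)::\alpha}$ if $A\in\I\alpha$\\
(app)&if $k\in\Cont(\cS,P)$, $(\alpha,\beta)\in\cS$, $A\in\I\alpha$ and $B\in\I\beta$, then $k\,A\,B\in P$\\
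(weak)&if $t\in\Av_\ell$ and $\ell\le\ell'$, then $t\in\Av_{\ell'}$\\
(cat)&if $s\in\Av_\ell$ and $t\in\Av_{\ell'}$, then $s\cdot t\in\Av_{\ell+\ell'}$\\
(pick)&if $A\in\I\alpha$, $c\ge\max(1,|\alpha|)$, and $f\,t\in\Av_\ell$ whenever $\fr(t)\in\{\alpha\}$,\\
&then $A\,f\in\Av_{c\ell}$\\
(cat$^+$)&if $s\in\Has_\ell$ or $t\in\Has_\ell$, then $s\cdot t\in\Has_\ell$\\
(pick$^+$)&if $A\in\I\alpha$, $\fr(t)\in\{\alpha\}$ and $f\,t\in\Has_\ell$, then $A\,f\in\Has_\ell$
\end{tabular}}
\end{center}
\end{figure}

\begin{lem}
The operations of Figure \ref{fig-cc} are valid.
\end{lem}

\begin{prf}
The operation (cat) is Lemma \ref{lem-word}(1). For (pick), apply this lemma repeatedly to the $|\alpha|$ factors of $\fr(A\,f)$ and use (weak); if $\alpha$ is empty, so is $\fr(A\,f)$. The other operations are immediate from the definitions.\cqfd
\end{prf}

\section{A sequence of terms whose nearby elements do not embed}
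\label{sec-seq}

\subsection{Definition of the terms}

The terms $t_N:\so$, for $N\ge0$, are defined in Figure \ref{fig-terms}.

\begin{figure}[ht]
\caption{Definition of $t_N$\label{fig-terms}}
\begin{center}
$w,x,y,z:\so;\quad f,P:\so\A\so;\quad F:\so\A\so\A\so;\quad A,B:\ms L$\\
$k:\ms K;\quad g,h:\ms C;\quad H:\ms C\A\ms C\A\so\A\so$\\[2mm]
\fbox{$\begin{array}{r@{~~=~~}l}
\ms{left}\,w\,k\,A\,B&k\,(\ms{cons}\,w\,A)\,B\\
\ms{right}\,w\,k\,A\,B&k\,A\,(\ms{cons}\,w\,B)\\
\ms{none}\,k\,A\,B&k\,\ms{nil}\,\ms{nil}\\
\ms{slot}\,h\,k\,A\,B&A\,(\lambda w.\,h\,(\ms{left}\,w\,k)\,A\,B)\cdot B\,(\lambda w.\,h\,(\ms{right}\,w\,k)\,A\,B)\\
\ms{seq}\,g\,h\,k&g\,(h\,k)\\
\ms{step}\,g\,k\,A\,B&A\,(\lambda w.\,g\,(\ms{right}\,w\,k)\,A\,B)\cdot k\,B\,\ms{nil}\\
\ms{dbl}\,w&w\cdot w\\
\ms{fork}\,P\,F\,x\,y&F\,(P\,x)\,y\cdot F\,x\,(P\,y)\\
\ms{split}\,P\,H\,g\,h\,z&H\,g\,(\ms{slot}\,h)\,z\cdot H\,(\ms{seq}\,g\,h)\,\ms{none}\,(P\,z)\\[3mm]
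\ms{pow}_{N,i}\,w&\ms{dbl}^{N^i}\,w\qquad(i=4,5,6)\\
\ms{tok}_N\,f&(\ms{fork}\,\ms{pow}_{N,6})^N\,(\lambda xy.\,f\,(x\cdot y))\,\ms a\,\ms b\\
\ms{out}_N\,z\,A\,B&\ms{pow}_{N,4}\,\big((z\cdot A\,(\lambda w.\,\ms{pow}_{N,5}\,(\ms c\cdot w)))\cdot B\,(\lambda w.\,\ms{pow}_{N,5}\,(\ms d\cdot w))\big)\\
\ms{run}_N\,g\,h\,z&(\ms{step}\,g)^N\,(\ms{out}_N\,z)\,\ms{tok}_N\,\ms{nil}\\
t_N&(\ms{split}\,\ms{pow}_{N,6})^N\,\ms{run}_N\,(\ms{slot}^N\,\ms{none})\,\ms{none}\,\ms s
\end{array}$}
\end{center}
\end{figure}

The {\em block} with $j$ slots is the command $h_j=\ms{slot}^j\,\ms{none}$. The {\em sieve} $g_J$ associated with a non-empty sequence $J$ of natural numbers is defined by $g_{(j)}=h_j$ and $g_{(J,j)}=\ms{seq}\,g_J\,h_j$. Hence
\[g_{(j_0,\ldots,j_q)}\,k=_\beta h_{j_0}\,(h_{j_1}\,(\ldots(h_{j_q}\,k))).\]

It helps to read the concatenations that join two calls as non-deterministic choices, all of whose outcomes are written one after the other. A block with $j$ slots chooses $j$ entries of the store and discards the rest. A sieve therefore lets through no more words than its smallest block. The command $\ms{step}\,g$ either moves one word from the first list to the second while sending the store through $g$, or replaces $(\alpha,\beta)$ by $(\beta,[\,])$. If the smallest block has $m-1$ slots and $m$ distinct words survive, then the second list counts the steps modulo $m+1$. Finally, $\ms{split}$ tries all the ways of cutting $N$ into blocks, and records the number of cuts in $z$. Many cuts force a small block.

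We now make the outer structure of $t_N$ explicit. The {\em $N$-tokens} are the words
\[\tau^N_j=\ms a^{2^{jN^6}}\,\ms b^{2^{(N-j)N^6}}\qquad(0\le j\le N).\]
An {\em $N$-shape with $q$ cuts}, where $q\ge0$, is a sequence $J=(N,j_1,\ldots,j_q)$ of natural numbers such that $j_1+\cdots+j_q+q\le N$. Let $z_{N,q}=(\ms{pow}_{N,6})^q\,\ms s$, whose frontier is $\ms s^{2^{qN^6}}$, and let
\[t_{N,J}=(\ms{step}\,g_J)^N\,(\ms{out}_N\,z_{N,q})\,\ms{tok}_N\,\ms{nil}.\]

\begin{lem}
\label{lem-unfold}
\begin{enumerate}
\item $\ms{tok}_N\in\I{\alpha_N}$ for a sequence $\alpha_N$ of length $2^N$ whose set of entries is the set of $N$-tokens.
\item There are $2^N$ $N$-shapes, and $t_N$ is $\beta$-convertible to a concatenation of the terms $t_{N,J}$, one for each $N$-shape $J$.
\end{enumerate}
\end{lem}

\begin{prf}
The term $\ms{pow}_{N,i}$ raises the frontier of its argument to the power $2^{N^i}$. Unfolding the $N$ occurrences of $\ms{fork}$ gives one call to $f$ for each sequence of $N$ binary choices. If the first alternative is chosen $j$ times, then the frontier of the argument of $f$ is $\tau^N_j$.

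Similarly, unfolding $\ms{split}$ gives one call to $\ms{run}_N$ for each word of $\{0,1\}^N$, where $0$ denotes the first alternative. The word $0^{j_1}1\ldots0^{j_q}1\,0^j$ gives $\ms{run}_N\,g_J\,h_j\,z_{N,q}=_\beta t_{N,J}$ with $J=(N,j_1,\ldots,j_q)$. This correspondence between words and shapes is bijective.\cqfd
\end{prf}

The rest of this section proves:

\begin{thm}
\label{thm-gap}
If $N\ge256$ and $N<M\le N+\dfrac N{32\log N}$, then $\fr(t_N)\not\preceq\fr(t_M)$.
\end{thm}

\subsection{Choice of the base predicates}
\label{sec-param}

From now on, $N$ and $M$ are as in Theorem \ref{thm-gap}. Let $p=M-N$, let $m$ be the largest integer such that $1,\ldots,m$ all divide $p$, and let $r=\lfloor N/m\rfloor$.

\begin{lem}
\label{lem-arith}
We have $M\not\equiv N\pmod{m+1}$, and:
\begin{gather}
1\le m\le p,\qquad r\ge32p,\qquad rm\le N\le rm+m-1,\label{eq-r}\\
M^7\le N^6(N+8p),\label{eq-seven}\\
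3M^3\le N^4,\qquad M^4+M+1\le N^5,\qquad M^5\le N^6.\label{eq-scale}
\end{gather}
\end{lem}

\begin{prf}
By definition, $m$ divides $p$ and $m+1$ does not. Nair \cite{Nai82} proved that $\mathrm{lcm}(1,\ldots,m)\ge2^m$ for $m\ge7$. For $m=1,\ldots,6$, the values are $1,2,6,12,60,60$. In all cases, $2^{m-1}\le\mathrm{lcm}(1,\ldots,m)\le p$. Thus $m\le\log(2p)\le\log N$ and $N/m\ge32p$, which gives (\ref{eq-r}).

Let $\delta=p/N\le1/256$. Then $(1+\delta)^7\le1/(1-7\delta)\le1+8\delta$, which is (\ref{eq-seven}). Finally, (\ref{eq-scale}) follows from $M\le2N$ and $N\ge256$.\cqfd
\end{prf}

We select $m$ evenly spaced $N$-tokens, $\theta_i=\tau^N_{ir}$ for $1\le i\le m$, and consider the stores
\[\sigma_i=([\theta_m,\ldots,\theta_{i+1}],[\theta_i,\ldots,\theta_1])\qquad(0\le i\le m).\]
Let $\rho\in[0,m]$ be the remainder of $N$ modulo $m+1$. Let $\mu_i=\ms d$ if $i\le\rho$, and $\mu_i=\ms c$ otherwise. For the word $u$ of Section \ref{sec-comp}, we take
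\[u=\ms s^{2^{rN^6}}\,(\mu_m\theta_m)^{2^{N^5}}\ldots(\mu_1\theta_1)^{2^{N^5}}.\]
We write $\Has$ for $\Has_{2^{N^4}}$, and put $\Lambda=2^{M+1}$. Our aim is to show that $t_N\in\Has$ and $t_M\in\Av_{2^{N^4}}$. In the following lemmas, $\ell$ is any positive integer.

\subsection{Handling blocks and sieves}

Given a store $\sigma$, let $\sigma{\downarrow}j=\{\sigma'\sqsubseteq\sigma\mid|\sigma'|=j\}$.

\begin{lem}
\label{lem-block}
Let $\sigma$ be a store and $j\ge0$.
\begin{enumerate}
\item If $|\sigma|\le2^M$, then $h_j\in\Cont(\sigma{\downarrow}j,\Av_\ell)\propto\Cont(\sigma,\Av_{\Lambda^j\ell})$.
\item If $\sigma'\in\sigma{\downarrow}j$, then $h_j\in\Cont(\sigma',\Has)\propto\Cont(\sigma,\Has)$.
\end{enumerate}
\end{lem}

\begin{prf}
Let $\sigma=(\alpha,\beta)$, $A\in\I\alpha$ and $B\in\I\beta$. We use induction on $j$. Since $h_0\,k\,A\,B=_\beta k\,\ms{nil}\,\ms{nil}$ and $\sigma{\downarrow}0=\{([\,],[\,])\}$, the case $j=0$ follows from (list) and (app). For $j+1$, we have
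\[h_{j+1}\,k\,A\,B=_\beta A\,(\lambda w.\,h_j\,(\ms{left}\,w\,k)\,A\,B)\cdot B\,(\lambda w.\,h_j\,(\ms{right}\,w\,k)\,A\,B).\]
\begin{enumerate}
\item Let $k\in\Cont(\sigma{\downarrow}(j+1),\Av_\ell)$. If $\fr(t)\in\{\alpha\}$, then $\ms{left}\,t\,k\in\Cont(\sigma{\downarrow}j,\Av_\ell)$ by (list) and (app). By the induction hypothesis, $h_j\,(\ms{left}\,t\,k)\,A\,B\in\Av_{\Lambda^j\ell}$. By (pick), the first factor is in $\Av_{2^M\Lambda^j\ell}$. So is the second, by symmetry, and we conclude by (cat).

\item Let $k\in\Cont(\sigma',\Has)$. One of the two sequences of $\sigma'$ is not empty. Assume that $\sigma'=(w::\alpha',\beta')$, the other case being symmetric, and take $t$ with $\fr(t)=w$. Then $\ms{left}\,t\,k\in\Cont((\alpha',\beta'),\Has)$. By the induction hypothesis, $h_j\,(\ms{left}\,t\,k)\,A\,B\in\Has$. We conclude by (pick$^+$) and (cat$^+$).\cqfd
\end{enumerate}
\end{prf}

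\begin{lem}
\label{lem-sieve}
Let $J$ be an $M$-shape, let $|\sigma|\le2^M$, and let $\cS$ be the set of stores $\sigma'\sqsubseteq\sigma$ such that $|\sigma'|\le M$ and $\wid(\sigma')\le\min J$. Then
\[g_J\in\Cont(\cS,\Av_\ell)\propto\Cont(\sigma,\Av_{\Lambda^{2M}\ell}).\]
\end{lem}

\begin{prf}
Write $J=(j_0,\ldots,j_q)$. Let $\cS_{-1}=\{\sigma\}$ and, for $0\le i\le q$,
\[\cS_i=\{\sigma'\sqsubseteq\sigma\mid|\sigma'|\le M\text{ and }\wid(\sigma')\le\min(j_0,\ldots,j_i)\}.\]
If $\sigma'\in\cS_{i-1}$, then $|\sigma'|\le2^M$ and $\sigma'{\downarrow}j_i\subseteq\cS_i$. Hence, by Lemma \ref{lem-block}(1), for all $\ell'\ge1$,
\[h_{j_i}\in\Cont(\cS_i,\Av_{\ell'})\propto\Cont(\cS_{i-1},\Av_{\Lambda^{j_i}\ell'}).\]
We apply this for $i=q,\ldots,0$. Since $\cS_q=\cS$ and $j_0+\cdots+j_q\le2M$, the result follows by (weak).\cqfd
\end{prf}

\subsection{Handling the counter}

We first check that $t_N$ contains a faithful run of the counter.

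\begin{lem}
\label{lem-source}
$t_N\in\Has$.
\end{lem}

\begin{prf}
Let $J=(N,m-1,\ldots,m-1)$, with $r$ occurrences of $m-1$. This is an $N$-shape with $r\ge1$ cuts, since $rm\le N$. We claim that:
\begin{itemize}
\item[(a)] if $i<m$ and $\sigma_i\sqsubseteq\sigma$, then $\ms{step}\,g_J\in\Cont(\sigma_{i+1},\Has)\propto\Cont(\sigma,\Has)$;
\item[(b)] $\ms{step}\,g_J\in\Cont(\sigma_0,\Has)\propto\Cont(\sigma_m,\Has)$.
\end{itemize}

For (a), let $k\in\Cont(\sigma_{i+1},\Has)$ and $\fr(t)=\theta_{i+1}$. Let $\sigma'$ be $\sigma_i$ with $\theta_{i+1}$ removed, and let $\sigma''$ be $\sigma'$ with $N-m+1$ copies of $\theta_{i+1}$ added to its first sequence. Then
\[\sigma'\in\sigma'{\downarrow}(m-1),\qquad\sigma'\in\sigma''{\downarrow}(m-1),\qquad\sigma''\in\sigma{\downarrow}N.\]
By (list) and (app), $\ms{right}\,t\,k\in\Cont(\sigma',\Has)$. We now apply Lemma \ref{lem-block}(2), $r-1$ times with the first of these memberships, then once with each of the other two. This gives $g_J\,(\ms{right}\,t\,k)\in\Cont(\sigma,\Has)$. Since $\theta_{i+1}$ occurs in the first sequence of $\sigma$, (a) follows by (pick$^+$) and (cat$^+$).

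For (b), apply (app) and (cat$^+$) to the factor $k\,B\,\ms{nil}$ in the definition of $\ms{step}$.

By the choice of $u$, we have $\ms{out}_N\,z_{N,r}\in\Cont(\sigma_\rho,\Has)$. Consider the sequence of $N+1$ stores
\[(\alpha_N,[\,]),\ \sigma_1,\ \ldots,\ \sigma_m,\ \sigma_0,\ \sigma_1,\ \ldots,\ \sigma_\rho.\]
Since $\sigma_0\sqsubseteq(\alpha_N,[\,])$, each consecutive pair is covered by (a) or (b). Going backwards along it, we get $t_{N,J}\in\Has$. Therefore $t_N\in\Has$, by Lemma \ref{lem-unfold} and (cat$^+$).\cqfd
\end{prf}

In $t_M$, we have to control all the runs. We do so with the following sets of stores.

\begin{dfn}[Counter invariant]
Let $\Tok$ be the set of stores of length at most $2^M$ whose entries are all $M$-tokens. For $i\ge0$, let $\Inv_i$ be the set of stores $(\alpha,\beta)\in\Tok$ such that, for all {\em disjoint} sets $Y\subseteq\{\alpha\}$ and $Z\subseteq\{\beta\}$,
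\[\mathrm{card}\,Y+\mathrm{card}\,Z=m\quad\text{implies}\quad\mathrm{card}\,Z\equiv i\pmod{m+1}.\]
\end{dfn}

Note that $(\alpha_M,[\,])\in\Inv_0$. Note also that the condition is void for a store with fewer than $m$ distinct words: after a loss, nothing is claimed about the counter.

\begin{lem}
\label{lem-step}
Let $J$ be an $M$-shape.
\begin{enumerate}
\item $\ms{step}\,g_J\in\Cont(\Tok,\Av_\ell)\propto\Cont(\Tok,\Av_{\Lambda^{2M+1}\ell})$.
\item If $\min J<m$, then $\ms{step}\,g_J\in\Cont(\Inv_{i+1},\Av_\ell)\propto\Cont(\Inv_i,\Av_{\Lambda^{2M+1}\ell})$ for all $i\ge0$.
\end{enumerate}
\end{lem}

\begin{prf}
Let $\sigma=(\alpha,\beta)\in\Tok$, and let $\cS$ be as in Lemma \ref{lem-sieve}. Call {\em successors} of $\sigma$ the store $(\beta,[\,])$ and the stores $(\alpha',w::\beta')$ with $w\in\{\alpha\}$ and $(\alpha',\beta')\in\cS$.

Assume that $k\in\Cont(\sigma',\Av_\ell)$ for every successor $\sigma'$, and let $A\in\I\alpha$ and $B\in\I\beta$. If $\fr(t)\in\{\alpha\}$, then $\ms{right}\,t\,k\in\Cont(\cS,\Av_\ell)$. By Lemma \ref{lem-sieve} and (pick),
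\[A\,(\lambda w.\,g_J\,(\ms{right}\,w\,k)\,A\,B)\in\Av_{2^M\Lambda^{2M}\ell}.\]
Moreover, $k\,B\,\ms{nil}\in\Av_\ell$. By (cat) and (weak), $\ms{step}\,g_J\,k\,A\,B\in\Av_{\Lambda^{2M+1}\ell}$.

Since $M+1\le2^M$, every successor of $\sigma$ is in $\Tok$. This proves the first item. For the second, assume that $\min J<m$ and $\sigma\in\Inv_i$. We have to check that every successor is in $\Inv_{i+1}$. Let $Y$ and $Z$ be disjoint sets of entries of its first and second sequences, with $m$ elements in total. All congruences are modulo $m+1$.
\begin{itemize}
\item The successor is $(\beta,[\,])$. Then $Z=\emptyset$, and $Y\subseteq\{\beta\}$ has $m$ elements. The invariant of $\sigma$, applied to $(\emptyset,Y)$, gives $m\equiv i$. Hence $\mathrm{card}\,Z=0\equiv i+1$.

\item The successor is $(\alpha',w::\beta')$. Since $\wid(\alpha',\beta')<m$, the set $Z$ is not included in $\{\beta'\}$. Thus $w\in Z$ and $w\notin Y$. The invariant of $\sigma$ applies to $(Y\cup\{w\},Z-\{w\})$ and gives $\mathrm{card}\,Z-1\equiv i$.\cqfd
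\end{itemize}
\end{prf}

\subsection{Handling the output}

A subsequence may be scattered over many factors of a word. The three scales $N^4$, $N^5$ and $N^6$ are there to prevent this. By Lemma \ref{lem-word}, the first confines a copy of $u$ to the output of a single run, and the second confines each $\mu_i\theta_i$ to the output for a single token. The third makes the effect of the first two on the numbers of letters negligible.

\begin{lem}
\label{lem-out}
Let $q\ge0$.
\begin{enumerate}
\item If $q(m+1)\le M$, then $\ms{out}_M\,z_{M,q}\in\Cont(\Tok,\Av_1)$.
\item In all cases, $\ms{out}_M\,z_{M,q}\in\Cont(\Inv_M,\Av_1)$.
\end{enumerate}
\end{lem}

\begin{prf}
Let $(\alpha,\beta)\in\Tok$, $A\in\I\alpha$ and $B\in\I\beta$. The frontier of $\ms{out}_M\,z_{M,q}\,A\,B$ is
\[V=\Big(\ms s^{2^{qM^6}}\ \prod_{w\text{ in }\alpha}(\ms cw)^{2^{M^5}}\ \prod_{w\text{ in }\beta}(\ms dw)^{2^{M^5}}\Big)^{2^{M^4}}.\]
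We assume that $u\preceq V$ and derive a contradiction in each case.
\begin{enumerate}
\item Counting the letter $\ms s$ gives $rN^6\le qM^6+M^4$. By (\ref{eq-scale}), $(r-1)N^6\le qM^6$. Multiplying by $m+1$ and using $q(m+1)\le M$, then (\ref{eq-seven}) and (\ref{eq-r}), we get
\[(r-1)(m+1)\le N+8p\le rm+m-1+8p.\]
Hence $r\le2m+8p\le10p$, which contradicts (\ref{eq-r}).

\item Assume that $(\alpha,\beta)\in\Inv_M$. The word $V$ is a product of at most $2^{M^4}(2^M+1)$ factors, each of which is a power of $\ms s$, a word $(\ms cw)^{2^{M^5}}$ with $w\in\{\alpha\}$, or a word $(\ms dw)^{2^{M^5}}$ with $w\in\{\beta\}$. By (\ref{eq-scale}), there are at most $2^{N^5}$ factors.

Let $1\le i\le m$. Since $(\mu_i\theta_i)^{2^{N^5}}\preceq V$, Lemma \ref{lem-word}(2) shows that $\mu_i\theta_i$ is a subsequence of one factor. This factor contains the letter $\mu_i$. So there is an $M$-token $w_i$ such that
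\[\mu_i\theta_i\preceq(\mu_iw_i)^{2^{M^5}},\]
with $w_i\in\{\beta\}$ if $i\le\rho$, and $w_i\in\{\alpha\}$ otherwise.

We check that the $w_i$ are pairwise distinct. Suppose that $w_i=w_{i'}=\tau^M_j$ with $i<i'$. Counting the letter $\ms a$ in $\theta_{i'}$ and the letter $\ms b$ in $\theta_i$ gives
\[i'rN^6\le jM^6+M^5,\qquad(N-ir)N^6\le(M-j)M^6+M^5.\]
By addition, $(N+r)N^6\le M^7+2M^5$. By (\ref{eq-seven}) and (\ref{eq-scale}), $r\le8p+2$, which contradicts (\ref{eq-r}).

Therefore $Y=\{w_i\mid i>\rho\}$ and $Z=\{w_i\mid i\le\rho\}$ are disjoint and have $m$ elements in total. By definition of $\Inv_M$, we have $\rho\equiv M\pmod{m+1}$. Since $\rho\equiv N$, this contradicts Lemma \ref{lem-arith}.\cqfd
\end{enumerate}
\end{prf}

\subsection{Proof of Theorem \ref{thm-gap}}

Let $J=(M,j_1,\ldots,j_q)$ be an $M$-shape and $\ell=\Lambda^{M(2M+1)}$. We prove that $t_{M,J}\in\Av_\ell$. There are two cases:
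\begin{itemize}
\item $\min J<m$. By Lemma \ref{lem-out}(2) and $M$ applications of Lemma \ref{lem-step}(2), the term $(\ms{step}\,g_J)^M\,(\ms{out}_M\,z_{M,q})$ is in $\Cont(\Inv_0,\Av_\ell)$.

\item $\min J\ge m$. Then $q(m+1)\le j_1+\cdots+j_q+q\le M$. By Lemma \ref{lem-out}(1) and $M$ applications of Lemma \ref{lem-step}(1), the same term is in $\Cont(\Tok,\Av_\ell)$.
\end{itemize}
In both cases, we conclude by (app), since $(\alpha_M,[\,])\in\Inv_0\subseteq\Tok$.

By Lemma \ref{lem-unfold} and (cat), $t_M\in\Av_{2^M\ell}$. Now,
\[\log(2^M\ell)=M+(M+1)M(2M+1)\le3M^3\le N^4.\]
Hence $u^{2^{N^4}}$ is not a subsequence of $\fr(t_M)$. By Lemma \ref{lem-source}, it is a subsequence of $\fr(t_N)$. Therefore $\fr(t_N)\not\preceq\fr(t_M)$.\cqfd

\section{Application to tree and word grammars}
\label{sec-gram}

Let $n\ge7$. We now generate the terms $t_N$ by one grammar, and append to each of them a tree of size $n$-fold exponential in $N$.

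\begin{lem}
\label{lem-gram}
There is a grammar of order $n$ whose language is $\{T_N\mid N\ge0\}$, where $T_N$ is a tree with frontier
\[W_N=\fr(t_N)\,\sharp^{\exp_n(N)}.\]
Moreover, $\{W_N\mid N\ge0\}$ is generated by a word grammar of order $n+1$.
\end{lem}

\begin{prf}
Let $\nu_1,\ldots,\nu_4$ be variables of type $(T\A T)\A T\A T$, where $T$ is respectively $\so$, $\so\A\so\A\so$, $\ms K$ and $\ms C$. Their orders are $2$, $3$, $5$ and $6$. Let $\xi$ be a variable of the same type as $\ms{split}$, which has order $6$. Let $t$ be the term obtained from the definition of $t_N$ in Figure \ref{fig-terms} by replacing:
\begin{itemize}
\item $\ms{pow}_{N,i}$ by $\nu_1^i\,\ms{dbl}$;
\item $(\ms{fork}\,P)^N$, $(\ms{step}\,g)^N$ and $\ms{slot}^N$ by $\nu_2\,(\ms{fork}\,P)$, $\nu_3\,(\ms{step}\,g)$ and $\nu_4\,\ms{slot}$ respectively;
\item $(\ms{split}\,P)^N$ by $\xi\,P$.
\end{itemize}
The term $t$ does not depend on $N$. It becomes $\beta$-convertible to $t_N$ when each $\nu_i$ is replaced by the Church numeral $\lambda fv.\,f^N\,v$, and $\xi$ by $\lambda PH.\,(\ms{split}\,P)^N\,H$.

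For the padding, we use the usual tower of Church numerals. Let $U_0=\so$ and $U_{j+1}=U_j\A U_j$, so that $U_j$ has order $j$. Define $D_j:U_j$ by $D_1=\ms{dbl}$ and $D_j=\lambda fv.\,f\,(f\,v)$ for $j\ge2$. Let $\eta$ be a variable of type $U_{n-1}$. The rules are:
\[\begin{array}{r@{~~\to~~}l}
S&G\,(\lambda fv.\,v)\,(\lambda fv.\,v)\,(\lambda fv.\,v)\,(\lambda fv.\,v)\,(\lambda PH.\,H)\,D_{n-1}\\
G\,\nu_1\,\nu_2\,\nu_3\,\nu_4\,\xi\,\eta&G\,\nu_1'\,\nu_2'\,\nu_3'\,\nu_4'\,(\lambda PH.\,\ms{split}\,P\,(\xi\,P\,H))\,(\lambda v.\,\eta\,(\eta\,v))\\
G\,\nu_1\,\nu_2\,\nu_3\,\nu_4\,\xi\,\eta&t\cdot\eta\,D_{n-2}\ldots D_1\,\sharp
\end{array}\]
where $\nu_i'=\lambda fv.\,f\,(\nu_i\,f\,v)$, and $f$ and $v$ have the appropriate types. The non-terminal $G$ has order $n$. Every variable has order less than $n$, and every subterm has order at most $n$. So the grammar has order $n$, also after the removal of abstractions described in Section \ref{sec-grammars}.

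A terminating derivation uses the second rule $N$ times, for some $N\ge0$, and then the third. At this point, the $\nu_i$ and $\xi$ have the values given above, and $\eta\,v$ converts to $D_{n-1}^{2^N}\,v$. Since $D_j^k\,f\,v=_\beta f^{2^k}\,v$ for $j\ge2$, the padding converts to $D_1^{\exp_{n-1}(N)}\,\sharp$, whose frontier is $\sharp^{\exp_n(N)}$.

For words, we use the standard translation \cite{Dam82,AK16}. Replace the type $\so$ by $\so\A\so$, the binary symbol by composition, $\ms e$ by the identity and each letter by a unary terminal, and apply the start symbol to the end marker. The order increases by one, and each tree is replaced by its frontier.\cqfd
\end{prf}

\noindent{\bf Proof of Theorem \ref{thm-main}.}
We take the two languages of Lemma \ref{lem-gram}. The letter $\sharp$ does not occur in $\fr(t_N)$, so that $W_N$ has exactly $\exp_n(N)$ occurrences of it. In particular, both languages are infinite.

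Let $\pi_0\prec\pi_1\prec\cdots$ be a sequence in one of them, with $\pi_i=T_{N_i}$ or $\pi_i=W_{N_i}$. In both cases, $W_{N_i}\preceq W_{N_{i+1}}$ and $N_i\ne N_{i+1}$. Counting $\sharp$ gives $N_i<N_{i+1}$, and thus $N_i\ge i$. Erasing $\sharp$ gives $\fr(t_{N_i})\preceq\fr(t_{N_{i+1}})$.

Let $i\ge256$ and $x_i=\log N_i$. By Theorem \ref{thm-gap}, $N_{i+1}>N_i\,(1+1/(32x_i))$. Since $\log(1+y)\ge y$ for $0\le y\le1$, we get
\[x_{i+1}\ge x_i+\frac1{32x_i},\qquad\text{hence}\qquad x_{i+1}^2\ge x_i^2+\frac1{16}.\]
As $x_{256}^2\ge64\ge256/16$, we have $x_i^2\ge i/16$ for all $i\ge256$. Therefore
\[|\pi_i|\ge\exp_n(N_i)=\exp_{n+1}(x_i)\ge\exp_{n+1}(\sqrt i/4).\]
The last assertion of the theorem follows, since $2^{\sqrt i/4}$ eventually exceeds every polynomial in $i$.\cqfd

\section{Conclusion}

We have shown that the pumping conjecture of Asada and Kobayashi fails for tree languages of every order $n\ge7$ and for word languages of every order $n\ge8$. The proof is a computability argument in which the base type is interpreted by the avoidance, or the presence, of a power of a word chosen according to the two terms being compared.

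Several questions are not answered by this work:

\begin{itemize}
\item The conjecture holds for trees up to order $2$ and for words up to order $3$ \cite{AK17}. We do not know the first order at which it fails.

\item Our grammars are unsafe: the argument $\ms{cons}\,w\,A$ has order $2$ and contains the variable $w$ of order $0$. This is what allows a choice to be stored in a list and used again. The conjecture may still hold for Damm's safe grammars \cite{Dam82}.

\item Theorem \ref{thm-main} does not exclude a pumping lemma with a higher tower, such as $\exp_{n+1}(ci+d)$. Nor does it address the variant of \cite{AK18}, in which only the numbers of occurrences of the symbols are compared.
\end{itemize}

\begin{thebibliography}{BJO02}

\bibitem[AK16]{AK16}
K.~Asada and N.~Kobayashi.
On word and frontier languages of unsafe higher-order grammars.
In {\em ICALP}, LIPIcs 55, 2016. arXiv:1604.01595.

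\bibitem[AK17]{AK17}
K.~Asada and N.~Kobayashi.
Pumping lemma for higher-order languages.
In {\em ICALP}, LIPIcs 80, 2017. arXiv:1705.10699.

\bibitem[AK18]{AK18}
K.~Asada and N.~Kobayashi.
Lambda-definable order-3 tree functions are well-quasi-ordered.
In {\em FSTTCS}, LIPIcs 122, 2018.

\bibitem[BJO02]{BJO02}
F.~Blanqui, J.-P. Jouannaud and M.~Okada.
Inductive-data-type systems.
{\em Theoretical Computer Science}, 272:41--68, 2002.

\bibitem[Bla16]{Bla16}
F.~Blanqui.
Termination of rewrite relations on $\lambda$-terms based on Girard's notion of reducibility.
{\em Theoretical Computer Science}, 611:50--86, 2016.

\bibitem[BPS61]{BPS61}
Y.~Bar-Hillel, M.~Perles and E.~Shamir.
On formal properties of simple phrase structure grammars.
{\em Zeitschrift f\"ur Phonetik, Sprachwissenschaft und Kommunikationsforschung}, 14:143--172, 1961.

\bibitem[Dam82]{Dam82}
W.~Damm.
The IO- and OI-hierarchies.
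{\em Theoretical Computer Science}, 20:95--207, 1982.

\bibitem[GLT89]{GLT89}
J.-Y. Girard, Y.~Lafont and P.~Taylor.
{\em Proofs and Types}.
Cambridge University Press, 1989.

\bibitem[Hay73]{Hay73}
T.~Hayashi.
On derivation trees of indexed grammars: an extension of the uvwxy-theorem.
{\em Publications of the RIMS}, 9:61--92, 1973.

\bibitem[Kob13]{Kob13}
N.~Kobayashi.
Pumping by typing.
In {\em LICS}, 2013.

\bibitem[KP12]{KP12}
A.~Kartzow and P.~Parys.
Strictness of the collapsible pushdown hierarchy.
In {\em MFCS}, 2012.

\bibitem[Kru60]{Kru60}
J.~B. Kruskal.
Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture.
{\em Transactions of the AMS}, 95:210--225, 1960.

\bibitem[Nai82]{Nai82}
M.~Nair.
On Chebyshev-type inequalities for primes.
{\em American Mathematical Monthly}, 89:126--129, 1982.

\bibitem[Par12]{Par12}
P.~Parys.
A pumping lemma for pushdown graphs of any level.
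In {\em STACS}, 2012.

\bibitem[Par16]{Par16}
P.~Parys.
Intersection types and counting.
In {\em ITRS}, 2016.

\bibitem[Sch10]{Sch10}
Ph. Schnoebelen.
Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets.
In {\em MFCS}, 2010.

\bibitem[Tai67]{Tai67}
W.~W. Tait.
Intensional interpretations of functionals of finite type I.
{\em Journal of Symbolic Logic}, 32:198--212, 1967.

\bibitem[Uns26]{NCS26}
{\em Unsafe higher-order recursion schemes can generate non-context-sensitive word languages}.
Preprint, arXiv:2612.15314, 2026.

\end{thebibliography}

\end{document}
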